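# Beating the Exponential Mechanism for Every Combinatorial Optimization Problem with Private Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a public family of $k$-element subsets of an $m$-element set, such as the tours, paths or Steiner trees of a graph. The elements carry private weights, and neighboring weight vectors are at $\ell_\infty$-distance at most $1$. The task is to release a member of $\mathcal F$ of nearly minimum weight. The exponential mechanism has error $\tilde O(k^2)$. Pagh, Retschmeier, Wu and Zhang obtained $\tilde O(k^{3/2})$ for spanning trees and other matroids, by an argument that depends on the greedy algorithm.

We show that no structure is needed to beat $k^2$. For *every* family and every inverse-polynomial $\delta$, there is an $(\varepsilon,\delta)$-differentially private mechanism with error $\tilde O(k^{2-\Omega(1)}/\varepsilon)$. We also reach the optimal exponent $3/2$ for every family in three settings: when $\delta\ge k^{-o(1)}$, under KL-privacy, and under pure privacy when individual contributions come from a public set of size $\exp(k^{o(1)})$. The main tool is to reward the output distribution for the entropy of a few random elements of the output. Whether the exponent $3/2$ is attainable in general for polynomially small $\delta$ remains open.

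| Reference | Families | Privacy | Error |
|---|---|---|---|
| [MT07] | all | pure | $k^2$ |
| [Sea16], with Gaussian noise | all | $(\varepsilon,\delta)$ | $k\sqrt{m\log(1/\delta)}$ |
| [PRWZ25] | matroids | $(\varepsilon,\delta)$ | $k^{3/2}\sqrt{\log(1/\delta)}$ |
| **Theorem 1.1** | all | $(\varepsilon,k^{-C})$ | $k^{2-\Omega(1/\log 2C)}$ |
| **Theorem 1.1** | all | $(\varepsilon,\delta)$ | $k^{2-\Omega(1/\log\log(1/\delta))}$ |
| **Theorem 1.2** | all | $(\varepsilon,\delta)$ | $k^{3/2}/\sqrt\delta$ |
| **Theorem 1.2** | all | $\varepsilon^2$-KL | $k^{3/2}$ |
| **Theorem 1.3** | all | pure, contributions in $U$ | $k^{3/2}\sqrt{\log 4\lvert U\rvert}$ |

*Table 1. Upper bounds on expected additive error, omitting constants, $1/\varepsilon$ and factors logarithmic in $m$.*

## 1 Introduction

Many optimization problems ask for the lightest member of a family $\mathcal F$ of feasible sets. In Sealfon's edge-weight model of privacy [Sea16], the family is public and the weights summarize sensitive data. If one person can influence all weights at once, the appropriate neighboring relation is $\|w-w'\|_\infty\le1$.

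Two methods apply to every family of $k$-subsets of $[m]$. One can add Gaussian noise to all weights, at error $\tilde O(k\sqrt m)$. Or one can run the exponential mechanism [MT07], at error $O(k\log|\mathcal F|)=\tilde O(k^2)$. On dense graphs both bounds are quadratic in $k$. Under pure privacy this is unavoidable, already for spanning trees [HT24].

Approximate privacy allows more. Pagh, Retschmeier, Wu and Zhang [PRWZ25] showed that the optimal error for minimum spanning trees is $\tilde\Theta(k^{3/2})$, and that a mild perturbation of the weights attains it. Their proof simulates $k$ greedy steps and applies composition, so it covers matroids. They asked whether other problems admit similar guarantees. Most families have no greedy algorithm, which leads to two questions.

> **Question 1:** Can the error $k^2$ be improved by a polynomial factor for every family?
>
> **Question 2:** Is every family as easy as spanning trees, with error $\tilde O(k^{3/2})$?

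We answer the first question affirmatively for all inverse-polynomial $\delta$. We answer the second affirmatively in three settings.

### 1.1 Our Contribution

Throughout, $\mathcal F$ is an arbitrary family of at least two $k$-subsets of $[m]$, and $\varepsilon,\delta\in(0,1]$. We write
$$L=\ln(em/k),\qquad D=\ln|\mathcal F|\le kL .$$

**Theorem 1.1 (Polynomial Improvement).** *For an integer $p\ge2$ let $a_p=\ln(8/7)/\ln(64p)$. There is an $(\varepsilon,\delta)$-DP mechanism for $\mathcal F$ with error at most*
$$\frac{9\,k\,L^{a_p}D^{1-a_p}}{\varepsilon\,\delta^{1/p}}\;\le\;\frac{9\,k^{2-a_p}L}{\varepsilon\,\delta^{1/p}} .$$
*In particular:*

- *If $\delta\ge k^{-C}$ with $C\ge1$, error $9k^{2-\gamma}L/\varepsilon$ is attainable with $\gamma=\Omega(1/\log 2C)$.*
- *For every $\delta\le1/16$, error $O(k^{2-c/\ln\ln(1/\delta)}L/\varepsilon)$ is attainable, where $c>0$ is an absolute constant.*

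For example, on $n$-vertex graphs with $\delta=1/\mathrm{poly}(n)$, the theorem gives error $n^{2-\Omega(1)}/\varepsilon$ for traveling salesman tours, Steiner trees and degree-bounded spanning trees. We have not optimized $\gamma$, and it is small. The next theorem reaches the exponent $3/2$, with a worse dependence on $\delta$.

**Theorem 1.2 (Exponent 3/2).** *There is an $(\varepsilon,\delta)$-DP mechanism for $\mathcal F$ with error at most*
$$\frac{2k\sqrt{DL}}{\varepsilon\sqrt\delta}\le\frac{2k^{3/2}L}{\varepsilon\sqrt\delta}.$$
*For every $\rho>0$ there is also a $\rho$-KL-private mechanism with error at most $k\sqrt{DL/\rho}\le k^{3/2}L/\sqrt\rho$.*

Thus the factor $\log|\mathcal F|$ of the exponential mechanism becomes $\sqrt{\log|\mathcal F|\cdot\log(em/k)}$.

The same saving is possible with $\delta=0$ when the possible contributions of one person are known. For a finite nonempty $U\subseteq[-1,1]^m$, call $w$ and $w'$ *$U$-neighbors* if $w-w'$ lies in the convex hull of $U\cup-U$.

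**Theorem 1.3 (Pure Privacy).** *There is a mechanism for $\mathcal F$ that is $\varepsilon$-DP for $U$-neighbors and has error*
$$O\Big(k\sqrt{DL\ln(4|U|)}\,/\varepsilon\Big)\le O\Big(k^{3/2}L\sqrt{\ln(4|U|)}\,/\varepsilon\Big).$$

For instance, suppose each passenger in an $n$-vertex network follows one of $\mathrm{poly}(n)$ public routes. Then every tree, path or tour problem has pure-DP error $\tilde O(n^{3/2}/\varepsilon)$.

**Technique.** At temperature $\sqrt k$, the exponential mechanism has the desired error. It is not private, because a neighbor can shift a large group of solutions by $k$ relative to the rest. However, the shift of a solution can be estimated from a few of its elements, chosen at random. We call these elements *probes*.

We keep the low temperature for the solution and impose a much higher temperature on the distribution of its probes. This is cheap, since a few probes carry little entropy. One probe bounds the second moment of the derivative of the log-likelihood, which gives Theorem 1.2. A geometric sequence of probe lengths bounds higher moments, which gives Theorem 1.1.

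**Lower Bound.** A short reconstruction argument shows that the exponent $3/2$ in Theorems 1.2 and 1.3 cannot be lowered.

**Theorem 1.4 (Lower Bound).** *For every $k$ there are a spanning tree family with $m=2k$ and a set $U$ with $|U|\le k$ such that the following holds for $0<\tau\le1/4$. If the output distributions of a mechanism on $U$-neighbors are within total variation distance $\tau$, then its error is $\Omega(k^{3/2}/\tau)$.*

One can take $\tau=\varepsilon+\delta$ for $(\varepsilon,\delta)$-DP and $\tau=\sqrt{\rho/2}$ for $\rho$-KL-privacy.

All our results concern error, and we make no claim about running time. They cover NP-hard families, for which any polynomial additive error yields exact optimization after scaling the weights.

**Organization.** Section 2 fixes notation. Section 3 develops the framework and proves Theorems 1.1 and 1.2. Sections 4 and 5 prove Theorems 1.3 and 1.4. Section 6 discusses related work, and Section 7 lists open problems.

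## 2 Preliminaries

For $w\in\mathbb R^m$ let $w(S)=\sum_{e\in S}w_e$. The *error* of a mechanism $\mathcal M$ with outputs in $\mathcal F$ is
$$\sup_w\Big(\mathbb E[w(\mathcal M(w))]-\min_{S\in\mathcal F}w(S)\Big).$$
Families with sets of size at most $k$ reduce to our setting by padding with $k$ new elements of weight zero. Entropy $H$ is measured in nats.

### 2.1 Differential Privacy

Unless stated otherwise, $w$ and $w'$ are *neighbors* if $\|w-w'\|_\infty\le1$.

**Definition 2.1.** A mechanism $\mathcal M$ is *$(\varepsilon,\delta)$-DP* if
$$\Pr[\mathcal M(w')\in Z]\le e^\varepsilon\Pr[\mathcal M(w)\in Z]+\delta$$
for all neighbors $w,w'$ and all $Z\subseteq\mathcal F$. It is *$\varepsilon$-DP* if this holds with $\delta=0$. It is *$\rho$-KL-private* [BD14] if $\mathrm{KL}(\mathcal M(w')\,\|\,\mathcal M(w))\le\rho$ for all neighbors.

The parameters of pure-DP mechanisms add under adaptive composition. We use the following form of the exponential mechanism.

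**Fact 2.2 ([MT07, DR19]).** *Choose $i\in[N]$ with probability proportional to $e^{-s_i/\lambda}$. Then $\mathbb E[s_i]\le\min_i s_i+\lambda\ln N$. If the scores change by amounts that all lie in one interval of length $\Delta$, then each probability changes by a factor of at most $e^{\Delta/\lambda}$.*

### 2.2 Probabilities

For a random variable $X$, write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Conditional expectation does not increase this norm.

**Fact 2.3 ([Rio09]).** *For $p\ge2$ and martingale differences $X_1,\dots,X_n$,*
$$\Big\|\sum_iX_i\Big\|_p^2\le(p-1)\sum_i\|X_i\|_p^2 .$$

**Definition 2.4 (Probes).** Let $\mu$ be a distribution on $\mathcal F$ and let $S\sim\mu$. Given $S$, draw $e_1,e_2,\dots$ independently and uniformly from $S$. Let $Y_t=(e_1,\dots,e_t)$, let $\mu^{(t)}$ be its distribution, and put
$$I_t(\mu)=H(\mu^{(t)})-t\ln k .$$
For $h:\mathcal F\to\mathbb R$, define
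$$(Q_th)(S)=\mathbb E\big[\,\mathbb E[h\mid Y_t]\;\big|\;S\big].$$

Since $\mu^{(t)}$ is linear in $\mu$, the function $I_t$ is concave. Since $t\ln k=H(Y_t\mid S)\le H(Y_t)\le t\ln m$, we have $0\le I_t\le tL$. Linearity of the objective enters through the identity
$$u(S)=k\,\mathbb E[u_{e_1}\mid S]\qquad(u\in\mathbb R^m).\tag{1}$$

## 3 Regularizing the Probes

**Overview.** Section 3.1 defines the mechanism, bounds its error, and reduces privacy to a moment bound on the solution of a linear equation. Section 3.2 bounds the second moment. Section 3.3 bounds the $p$-th moment.

### 3.1 The Framework

> **Algorithm 1: Probe-Regularized Exponential Mechanism**
>
> **Input:** weights $w$, probe lengths $t_0,\dots,t_{J-1}$, temperatures $\lambda_0,\dots,\lambda_J>0$.
>
> 1. Let $\mu_w$ be the distribution on $\mathcal F$ that minimizes
> $$\Phi_w(\mu)=\mathbb E_{S\sim\mu}[w(S)]-\sum_{j<J}\lambda_jI_{t_j}(\mu)-\lambda_JH(\mu).$$
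> 2. **Return** $S\sim\mu_w$.

The function $\Phi_w$ is continuous and strictly convex, so $\mu_w$ exists and is unique. The case $J=0$ is the exponential mechanism.

**Utility Guarantee.** The point mass at an optimal solution has $\Phi_w=\min_Sw(S)$. Comparing $\mu_w$ with it gives
$$\text{error}\le\sum_{j<J}\lambda_jt_jL+\lambda_JD.\tag{2}$$

**Privacy Guarantee.** Fix $w$ and a direction $u$ with $\|u\|_\infty\le1$. We study the *score*
$$f(S)=\frac{d}{d\theta}\ln\mu_{w+\theta u}(S)\Big|_{\theta=0}.$$
Expectations, norms and the operators $Q_t$ now refer to $\mu_w$. Let $\bar u(S)=u(S)-\mathbb E[u(S)]$, so that $|\bar u|\le2k$.

**Lemma 3.1 (Score Equation).** *The distribution $\mu_w$ has full support and depends smoothly on $w$. The score satisfies $\mathbb Ef=0$ and*
$$\lambda_Jf+\sum_{j<J}\lambda_jQ_{t_j}f=-\bar u .\tag{3}$$

*Proof.* Suppose $\mu_w$ vanishes somewhere, and mix in the uniform distribution with weight $\eta$. Then $H$ increases by $\Omega(\eta\ln(1/\eta))$ as $\eta\to0$. The other terms of $\Phi_w$ are convex, so they increase by at most $O(\eta)$. This contradicts minimality.

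On the relative interior of the simplex, $\Phi_w$ is smooth with a positive definite Hessian. Here we ignore probe sequences that lie in no member of $\mathcal F$, since they always have probability zero. The implicit function theorem shows that $w\mapsto\mu_w$ is smooth.

The first-order condition says that
$$w(S)+\sum_{j<J}\lambda_j\,\mathbb E\big[\ln\mu_w^{(t_j)}(Y_{t_j})\mid S\big]+\lambda_J\ln\mu_w(S)\tag{4}$$
does not depend on $S$. Differentiate it in direction $u$. The law of $Y_t$ given $S$ does not depend on $w$, and
$$\frac{d}{d\theta}\ln\mu^{(t)}_{w+\theta u}(y)\Big|_{\theta=0}=\frac{\sum_S\mu_w(S)f(S)\Pr[Y_t=y\mid S]}{\mu_w^{(t)}(y)}=\mathbb E[f\mid Y_t=y].$$
This gives (3) up to an additive constant. Differentiating $\sum_S\mu_w(S)=1$ gives $\mathbb Ef=0$. Both sides of (3) therefore have mean zero, so the constant vanishes. ∎

**Lemma 3.2 (From Moments to Privacy).** *Let $p\ge2$ and $\kappa=\varepsilon\delta^{1/p}/2$. If $\|f\|_p\le\kappa$ for all $w$ and all $\|u\|_\infty\le1$, then Algorithm 1 is $(\varepsilon,\delta)$-DP.*

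*Proof.* Fix a nonempty event $Z$ and let $q(\theta)=\mu_{w+\theta u}(Z)>0$. The derivative $q'$ is the expectation of the score times $\mathbf 1_Z$. Hölder's inequality gives $|q'|\le\kappa q^{1-1/p}$, and hence
$$q(1)^{1/p}\le q(0)^{1/p}+\kappa/p .$$
If $q(0)^{1/p}\ge\kappa/\varepsilon$, then $q(1)\le(1+\varepsilon/p)^pq(0)\le e^\varepsilon q(0)$. Otherwise $q(1)^{1/p}\le2\kappa/\varepsilon$, that is, $q(1)\le\delta$. ∎

### 3.2 One Probe

*Proof of Theorem 1.2.* For $\kappa>0$, run Algorithm 1 with $J=1$, $t_0=1$ and
$$\lambda_0=\frac k{2\kappa}\sqrt{D/L},\qquad\lambda_1=\frac k{2\kappa}\sqrt{L/D}.$$

**Utility Guarantee.** By (2), the error is at most $k\sqrt{DL}/\kappa$.

**Privacy Guarantee.** Let $g=\mathbb E[f\mid e_1]$. Then $\mathbb E[f\,Q_1f]=\mathbb E[fg]=\|g\|_2^2$. Multiply (3) by $f$, take expectations, and use (1):
$$\lambda_1\|f\|_2^2+\lambda_0\|g\|_2^2=-k\,\mathbb E[g\,u_{e_1}]\le k\|g\|_2\le\lambda_0\|g\|_2^2+\frac{k^2}{4\lambda_0}.$$
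Hence $\|f\|_2^2\le k^2/(4\lambda_0\lambda_1)=\kappa^2$. Lemma 3.2 with $\kappa=\varepsilon\sqrt\delta/2$ proves the first claim.

For the second claim, let $\mu=\mu_w$ and $\mu'=\mu_{w+u}$, and let $x$ and $x'$ be the corresponding laws of $e_1$. Write $K(P,P')=\mathrm{KL}(P\|P')+\mathrm{KL}(P'\|P)$. Subtract the two instances of (4), multiply by $\mu'(S)-\mu(S)$, and sum over $S$. With Pinsker's inequality, this gives
$$\lambda_1K(\mu,\mu')+\lambda_0K(x,x')=-k\langle u,x'-x\rangle\le k\sum_e|x'_e-x_e|\le k\sqrt{K(x,x')}.$$
As above, it follows that $K(\mu,\mu')\le\kappa^2$. Take $\kappa=\sqrt\rho$. ∎

*Interpretation as input perturbation.* By (4), this mechanism is the exponential mechanism at temperature $\lambda_1$, run on the weights
$$\tilde w_e=w_e+(\lambda_0/k)\ln x_e .$$
When $D=\Theta(kL)$, both $\lambda_1$ and $\lambda_0/k$ are $\Theta(\sqrt k/\kappa)$. The perturbation in [PRWZ25] also has scale proportional to $\sqrt k$, and uses the logarithm of an exponential random variable. Here that variable is replaced by the mechanism's own marginal $x_e$.

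### 3.3 Many Scales of Probes

Fix $p\ge2$. We measure how far $h:\mathcal F\to\mathbb R$ is from being determined by $t$ probes with the seminorm
$$R_t(h)=\big\|h(S)-\mathbb E[h\mid Y_t]\big\|_p .$$
Since conditional expectations are contractions,
$$\|h-Q_th\|_p\le R_t(h)\le2\|h\|_p.\tag{5}$$

**Lemma 3.3 (Long Probes Resolve Short Ones).** *Let $s$ divide $t$. For every $h:\mathcal F\to\mathbb R$,*
$$R_t(\bar u)\le4k\sqrt{p/t},\qquad R_t(Q_sh)\le4\sqrt{ps/t}\;R_s(h).$$

*Proof.* Let $g$ be any function of $s$ probes, and let $G(S)=\mathbb E[g(Y_s)\mid S]$. Split $Y_t$ into $t/s$ blocks of length $s$, and let $\hat g$ be the average of $g$ over the blocks. Given $S$, the terms $g(\text{block})-G(S)$ are independent with mean zero. They are therefore martingale differences, and Fact 2.3 gives
$$\|\hat g-G\|_p\le\sqrt{ps/t}\,\|g-G\|_p .$$
Since $\hat g$ is a function of $Y_t$, we have $G-\mathbb E[G\mid Y_t]=(G-\hat g)-\mathbb E[G-\hat g\mid Y_t]$. Thus
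$$R_t(G)\le2\sqrt{ps/t}\,\|g-G\|_p .$$

For the first claim, apply this with $s=1$ and $g=ku_{e_1}$. Then $G(S)=u(S)$ by (1), and $|g-G|\le2k$.

For the second claim, take $g=\mathbb E[h\mid Y_s]$, so that $G=Q_sh$. Then $g-G=(g-h)-\mathbb E[g-h\mid S]$, whose norm is at most $2R_s(h)$. ∎

We now choose the parameters. Let $p$ be an integer, let $B=64p$, and let $\Lambda_j=(7/8)^j\Lambda_0$ for some $\Lambda_0>0$. Set
$$t_j=B^{j+1},\quad\lambda_j=\Lambda_j/8\quad(j<J),\qquad\lambda_J=\Lambda_J.\tag{6}$$
Then $\Lambda_j=\lambda_j+\dots+\lambda_J$. The next lemma bounds the score in terms of the total temperature $\Lambda_0$, although the solution itself is charged only the much smaller temperature $\Lambda_J$.

**Lemma 3.4.** *With the parameters (6), $\|f\|_p\le3k/\Lambda_0$ for every $J\ge0$.*

*Proof.* For $J=0$ this follows directly from (3), so let $J\ge1$. For each $j<J$, equation (3) can be rearranged as
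$$\Lambda_jf=\sum_{l=j}^{J-1}\lambda_l\,(f-Q_{t_l}f)\;-\;\sum_{i<j}\lambda_iQ_{t_i}f\;-\;\bar u.\tag{7}$$

Let $b_j=\Lambda_jR_{t_j}(f)$, and apply the seminorm $R_{t_j}$ to (7). For the first sum, (5) gives
$$R_{t_j}(f-Q_{t_l}f)\le2\|f-Q_{t_l}f\|_p\le2R_{t_l}(f).$$
For the other terms, use Lemma 3.3 and the bound $\sqrt p\,B^{-n/2}\le8^{-n}$, valid for $n\ge1$. We obtain
$$b_j\le\frac14\sum_{l=j}^{J-1}b_l+\frac12\sum_{i<j}8^{-(j-i)}b_i+\frac k2\,8^{-j}.$$

Let $M=\max_{j<J}2^jb_j$, which is finite. Multiplying the last inequality by $2^j$ gives
$$2^jb_j\le\frac M4\sum_{n\ge0}2^{-n}+\frac M2\sum_{n\ge1}4^{-n}+\frac k2=\frac{2M}3+\frac k2 .$$
Hence $M\le3k/2$.

Finally, take $p$-norms in (7) with $j=0$ and use (5):
$$\Lambda_0\|f\|_p\le\frac18\sum_{l<J}b_l+2k\le\frac M4+2k\le3k.\qquad∎$$

*Proof of Theorem 1.1.* Use the parameters (6) with $\Lambda_0=6k/(\varepsilon\delta^{1/p})$. Let $J\ge0$ be the least integer with $B^{J+1}L>D$.

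**Privacy Guarantee.** Lemma 3.4 gives $\|f\|_p\le\varepsilon\delta^{1/p}/2$, so Lemma 3.2 applies.

**Utility Guarantee.** If $J\ge1$, then $B^JL\le D$. The terms $\lambda_jt_jL$ grow with ratio $7B/8\ge2$, so their sum is at most
$$2\lambda_{J-1}B^JL\le\tfrac27\Lambda_JD .$$
By (2), the error is at most $\frac97\Lambda_JD$, and this also holds for $J=0$.

Since $7/8=B^{-a_p}$, the choice of $J$ gives $(7/8)^{J+1}\le(L/D)^{a_p}$. The error is therefore at most
$$\frac97\cdot\frac87\,\Lambda_0L^{a_p}D^{1-a_p}\le\frac{9kL^{a_p}D^{1-a_p}}{\varepsilon\delta^{1/p}}.$$

For $\delta\ge k^{-C}$, choose $p=O(C\log2C)$ with $pa_p\ge2C$. Then $\delta^{-1/p}\le k^{a_p/2}$, and we take $\gamma=a_p/2$. For general $\delta\le1/16$, choose $p=\lceil\ln(1/\delta)\rceil$, so that $\delta^{-1/p}\le e$. ∎

## 4 Pure Privacy for a Public Set of Contributions

When $U$ is public, the groups of solutions that a neighbor can shift together are known in advance. Let $\ell=\ln(4|U|)$ and define the pseudometric
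$$d(S,S')=\max_{u\in U}|u(S)-u(S')|\le2k .$$

**Lemma 4.1.** *Let $0<\eta\le1$. A subfamily of $\mathcal F$ with all pairwise distances greater than $2\eta k$ has at most $\exp(3\ell L/\eta^2)$ members.*

*Proof.* Let $t=\lceil2\ell/\eta^2\rceil\le3\ell/\eta^2$. Say that $y\in[m]^t$ *describes* $S$ if
$$\Big|\frac kt\sum_{i=1}^tu_{y_i}-u(S)\Big|\le\eta k\quad\text{for all }u\in U.$$
By Hoeffding's inequality and a union bound, $t$ probes of $S$ fail to describe it with probability at most $2|U|e^{-t\eta^2/2}\le1/2$. So at least $k^t/2$ sequences describe each $S$.

No sequence describes two solutions at distance greater than $2\eta k$. The subfamily therefore has at most $2(m/k)^t\le e^{tL}$ members. ∎

*Proof of Theorem 1.3.* Let $J\ge0$ be the least integer with $4^{J+1}\ell L>D$, and let $\Delta_j=2^{1-j}k$. We build a public tree of cells with root $\mathcal F$.

For $j=1,\dots,J$, split each cell of depth $j-1$ as follows. Choose a maximal subset of the cell with pairwise distances greater than $2^{-j}k$, and assign each member of the cell to a nearest chosen solution. The resulting children have diameter at most $\Delta_j$. By Lemma 4.1, there are at most $\exp(12\cdot4^j\ell L)$ of them. Finally, split each cell of depth $J$ into singletons.

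The score of a cell $A$ is $s(A)=\min_{S\in A}w(S)$. The mechanism walks from the root to a singleton and returns its member. At step $j$ it chooses a child $A$ with probability proportional to $\exp(-\varepsilon_js(A)/\Delta_{j-1})$, where
$$\varepsilon_j=\frac\varepsilon8\,2^{(j-J)/2}\quad(j\le J),\qquad\varepsilon_{J+1}=\frac\varepsilon2 .$$

**Privacy Guarantee.** Let $u$ be the difference of two $U$-neighbors. On a cell of depth $j-1$, the values $u(S)$ lie in an interval of length $\Delta_{j-1}$. The changes in the children's scores lie in the same interval. By Fact 2.2, step $j$ is $\varepsilon_j$-DP. The $\varepsilon_j$ sum to at most $\varepsilon$.

**Utility Guarantee.** The score of a cell is the minimum score of its children. So the losses in Fact 2.2 telescope, and the error is at most
$$\sum_{j=1}^J\frac{\Delta_{j-1}\cdot12\cdot4^j\ell L}{\varepsilon_j}+\frac{2\Delta_JD}\varepsilon=\frac{384\,k\ell L}{\varepsilon}\sum_{j=1}^J2^{(J+j)/2}+\frac{4kD}{2^J\varepsilon}.$$
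We have $2^J>\frac12\sqrt{D/(\ell L)}$. If the sum is nonempty, we also have $2^J\le\sqrt{D/(\ell L)}$. Both terms are therefore $O(k\sqrt{D\ell L}/\varepsilon)$. ∎

## 5 Lower Bound

The argument adapts the Hadamard reconstruction attack of Dwork and Yekhanin [DY08].

*Proof of Theorem 1.4.* We may assume that $k$ is a power of two. Otherwise we use the largest power of two below $k$ and give all remaining edges weight zero.

Take a path of length $k$ and replace its $i$-th edge by two parallel edges $(i,+1)$ and $(i,-1)$. Spanning trees correspond to vectors $z\in\{\pm1\}^k$. Given $g\in\mathbb R^k$, assign weight $-\sigma g_i$ to edge $(i,\sigma)$, so that the tree $z$ has weight $-\langle g,z\rangle$. Let $h_1,\dots,h_k$ be the rows of a Hadamard matrix, and let $U$ consist of the corresponding weight vectors.

Let $r=\lfloor1/(4\tau)\rfloor\ge1/(8\tau)$. Draw $\xi\in\{\pm1\}^k$ uniformly, and run the mechanism on $g=\frac r2\sum_j\xi_jh_j$ to obtain $z$.

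**The optimum.** A sum $X$ of $k$ independent signs satisfies $\mathbb E|X|\ge(\mathbb EX^2)^{3/2}/(\mathbb EX^4)^{1/2}\ge\sqrt{k/3}$. Hence
$$\mathbb E\max_{z'}\langle g,z'\rangle=\sum_i\mathbb E|g_i|\ge\frac r2\cdot\frac{k^{3/2}}{\sqrt3}.$$

**The mechanism.** Fix $j$, and let $P_\pm$ be the law of $z$ given $\xi_j=\pm1$. Flipping $\xi_j$ takes $r$ steps between $U$-neighbors, so $\sum_z|P_+(z)-P_-(z)|\le2r\tau\le1/2$. By Cauchy–Schwarz and $|P_+-P_-|\le P_++P_-$,
$$\mathbb E[\xi_j\langle h_j,z\rangle]=\frac12\sum_z\big(P_+(z)-P_-(z)\big)\langle h_j,z\rangle\le\frac12\sqrt{\mathbb E\langle h_j,z\rangle^2}.$$
Orthogonality gives $\sum_j\langle h_j,z\rangle^2=k^2$. Summing over $j$ and applying Cauchy–Schwarz again,
$$\mathbb E\langle g,z\rangle\le\frac r2\cdot\frac{k^{3/2}}2 .$$

The average error is thus at least $\frac r2\big(\frac1{\sqrt3}-\frac12\big)k^{3/2}=\Omega(k^{3/2}/\tau)$. ∎

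## 6 Related Work

### 6.1 Optimization with Private Weights

Sealfon [Sea16] introduced the model and analyzed the addition of noise to all weights. For spanning trees under the $\ell_\infty$ relation, Pinot [Pin18] privatized a greedy algorithm, and Hladík and Tětek [HT24] determined the error under pure privacy.

The closest work is [PRWZ25]. For matroids, its algorithm is efficient and has a much better dependence on $\delta$ than ours. Its lower bound builds on [SU17] and, for polynomially small $\delta$, is stronger than Theorem 1.4 by a logarithmic factor. We include Theorem 1.4 because it also covers large $\delta$, KL-privacy and small $U$. Imola, Pagh and Retschmeier [IPR26] give tight bounds for trees and matchings under the $\ell_1$ relation.

### 6.2 Regularization, Probes and Nets

Bounds for private convex optimization are typically stated in terms of dimension, Gaussian width, or the logarithm of the number of vertices [TTZ14]. For our problem, these correspond to the two generic bounds in Table 1. The regularized exponential mechanism of Gopi, Lee and Liu [GLL22] adds a strongly convex function of the output point. Algorithm 1 instead regularizes marginals of the output *distribution*.

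The entropy of single-element marginals is the regularizer behind Component Hedge [KWK10]. Sherman and Koren [SK21] combine regularization with randomization to obtain stability in total variation for online convex optimization. The second moment of the score is the Fisher information, which has been used as a privacy measure in [HGM21].

Our use of probes is inspired by the pinning lemmas of Montanari [Mon08] and of Raghavendra and Tan [RT12]. Lemma 4.1 is a version of Maurey's empirical method, which Blum, Ligett and Roth [BLR08] used for private data release. Błasiok et al. [BBNS19] applied chaining to private query release.

## 7 Conclusion and Open Problems

Approximate privacy improves on the quadratic error bound for every combinatorial problem with a linear objective. In the settings of Theorems 1.2 and 1.3, the worst-case exponent of $k$ is $3/2$, the same as for spanning trees.

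We have not determined this exponent for unrestricted $\ell_\infty$ neighbors and $\delta=k^{-C}$. It lies between $3/2$ and $2-\Omega(1/\log2C)$. The loss occurs in Lemma 3.4, where multiplying the probe length by $64p$ lowers the temperature only by a constant factor. Does every family admit error $k^{3/2}\,\mathrm{polylog}(m/\delta)/\varepsilon$? It is also open whether our bounds can be attained in polynomial time given only a non-private optimization oracle for $\mathcal F$.
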